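\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Universal Heisenberg and Ising Gates for Quantum Codes\\
Correcting Any Number of Detected Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Heisenberg and Ising interactions are known to provide universal gates which never leave a quantum code correcting one detected spontaneous decay. We show that they do so for any number $t$ of decays. Our codes store $n$ logical qubits in $O(n+t)$ physical qubits, and each gate Hamiltonian is a sum of a bounded number of two-body terms which do not depend on $n$ or $t$. We also prove that for $t\geq2$ this cannot be achieved by coupling one pair of qubits at a time, or with separately encoded registers. Gates on three qubits reduce the cost to about eight physical qubits per logical qubit. With five-body interactions the encoding rate comes arbitrarily close to one for every $t$.
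\end{abstract}

\section{Introduction}

A quantum computer has to protect its information while processing it. For atoms, ions and many solid state qubits a major source of errors is spontaneous decay. If the emitted quanta are observed, the time and the position of each decay are known. Jump codes \cite{Alber01} use this knowledge. Their states contain a fixed number of excitations, so that the evolution between emissions is harmless and only the emissions have to be reversed. Codes which tolerate $t$ emissions before a recovery is needed have been obtained from combinatorial designs \cite{Alber03,Beth03}.

A decay may occur in the middle of a gate. One therefore looks for gates generated by simple Hamiltonians which leave the code space invariant. For $t=1$ this problem is well understood. Alber, Mussinger and Delgado \cite{AMD} constructed a universal set from Heisenberg and Ising interactions for an array of four-qubit registers. Khodjasteh and Lidar \cite{KL} found such a set for $n$ logical qubits in $2n+2$ physical ones. Kern and Alber \cite{Kern} joined several codes of the latter type, which lets them correct coincident decays if these hit different registers. It follows from a theorem of Bai and Marvian \cite{Bai} that the XY interaction generates every special unitary transformation of the one-jump codes of minimal redundancy. Outside the setting of fixed excitation number, one redundant qubit suffices if many-body driving and immediate feedback are available \cite{Ahn}.

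To our knowledge no corresponding gate set is known for any $t\geq2$. General purpose codes do not supply one. If a code corrects $t$ erasures, a code preserving Hamiltonian acts trivially unless it contains terms on at least $t+1$ qubits. Accordingly, universal two-body logical operators have been found for codes which detect a single general error \cite{ML}, while the universal gates of Ref.~\cite{Qian}, for codes of growing distance, are discrete operations which are required to preserve the code only once they are completed.

Here we show that for detected jumps the order of the interactions need not grow with $t$ at all. For every $t$ we construct $t$-jump codes with $n$ logical and $N$ physical qubits, together with exactly universal sets of code preserving Hamiltonians, of the following three kinds.
\begin{itemize}
\item[(A)] The Hamiltonians are sums of \emph{two-body Heisenberg and Ising terms}, and $N\leq2058(n+1)+6t$ for every odd $n\geq3$.
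\item[(B)] Each Hamiltonian acts on \emph{at most three qubits}, and $N=8n+O(t\log(n+t))$. For $t\geq2$ no jump code admits a universal set in which each Hamiltonian acts on two qubits.
\item[(C)] The Hamiltonians are sums of terms on \emph{at most five qubits}, and $n/N\geq1-\epsilon$, for any given $\epsilon>0$ and arbitrarily large $n$.
\end{itemize}
In each case the number of terms of a Hamiltonian and its coupling strengths are bounded independently of $n$ and $t$. So is the number of pulses needed for an arbitrary gate on two neighbouring logical qubits. Statement (A) is our main result. It extends the result of Ref.~\cite{AMD}, with the same interactions and at constant rate, from one jump to a number of jumps proportional to $N$.

Section~2 recalls the conditions for correcting several jumps and shows why the earlier architectures stop at $t=1$. In Sec.~3 we construct the codes behind (A). Their essential feature is that a hidden key decides in which register a logical qubit is located. Section~4 contains the one-qubit gates and the entanglement gate for these codes, followed by the proofs of (B) and (C).

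\section{Multiple jumps and code preserving dynamics}

\subsection{Spontaneous decay and $t$-jump codes}

Consider $N$ qubits with Pauli operators $X_\alpha,Y_\alpha,Z_\alpha$. They decay at a common rate into independent reservoirs which are monitored by ideal detectors. A detection at qubit $\alpha$ applies the operator $|0\rangle\langle1|_\alpha$. Between detections the state evolves under the control Hamiltonian $H$ and is damped at a rate proportional to $\sum_\alpha\hat n_\alpha$, where $\hat n_\alpha=|1\rangle\langle1|_\alpha=(1-Z_\alpha)/2$. For a set $S$ of qubits we write $J_S=\prod_{\alpha\in S}|0\rangle\langle1|_\alpha$ and $\hat n_S=J_S^\dagger J_S$.

A subspace ${\cal C}$ with projector $P$ is a \emph{$t$-jump code} \cite{Alber03} if all its states have the same number of excitations and
\begin{equation}
P\,\hat n_S\,P=\lambda_SP\qquad\mbox{for all }|S|\leq t.
\label{jump}
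\end{equation}
Equivalently, $PFP$ is a multiple of $P$ for every operator $F$ which acts on at most $t$ qubits and is diagonal in the computational basis. We describe a code by an isometry $V$ from the logical space onto ${\cal C}$. A Hamiltonian $H$ \emph{preserves the code and acts as} the logical Hamiltonian $h$ if
\begin{equation}
HV=Vh.
\label{acts}
\end{equation}
Then $e^{-iH\tau}V=Ve^{-ih\tau}$ at all times $\tau$.

As in Ref.~\cite{Kern}, a running pulse is interrupted at the first detection, say at time $\tau$. Further decays may follow before a recovery is carried out. Let $S$ be the set of all qubits which have decayed by then. Since every intermediate state has a sharp excitation number, an initial state $V|\psi\rangle$ has become $J_SVe^{-ih\tau}|\psi\rangle$, up to a factor independent of $|\psi\rangle$. For $|S|\leq t$, Eq.~(\ref{jump}) says that $J_SV$ is proportional to an isometry. Hence a unitary operation depending only on $S$ restores $Ve^{-ih\tau}|\psi\rangle$, and the pulse can be resumed.

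With $K_{\alpha\beta}=(X_\alpha X_\beta+Y_\alpha Y_\beta)/2$, a general combination of Heisenberg and Ising interactions reads
\begin{equation}
H=\sum_{\alpha<\beta}\left(C_{\alpha\beta}K_{\alpha\beta}+C'_{\alpha\beta}Z_\alpha Z_\beta\right).
\label{HI}
\end{equation}
Following Ref.~\cite{AMD}, we assume that the real coefficients can be tuned freely. Additive constants in Hamiltonians are ignored.

\subsection{Two obstructions for $t\geq2$}
\label{obstructions}

Can the known gates simply be applied to a better code? Let ${\cal C}$ be any $2$-jump code. By Eq.~(\ref{jump}), an Ising Hamiltonian which preserves ${\cal C}$ acts trivially on it. Two stronger restrictions hold as well. They explain the form of our construction, but are not needed for its proof.

First, let $H$ be any Hamiltonian on two qubits $\alpha,\beta$ which preserves ${\cal C}$ and is not constant on it. The parts of $H$ which change the excitation number annihilate ${\cal C}$ and can be dropped. The projector $\Pi$ onto $|00\rangle_{\alpha\beta}$ then satisfies $\Pi H=E\,\Pi$ for some number $E$. With $P\Pi P=pP$ we obtain $pHP=P\Pi HP=pEP$, so that $p=0$. The same holds for $|11\rangle_{\alpha\beta}$, and hence
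\begin{equation}
Z_\alpha Z_\beta=-1\quad\mbox{on }{\cal C}.
\label{pair}
\end{equation}
The off-diagonal part $\gamma|01\rangle\langle10|+\gamma^*|10\rangle\langle01|$ of $H$ is nonzero, because a diagonal $H$ would be constant on ${\cal C}$. By Eq.~(\ref{pair}) this part is injective on ${\cal C}$. It anticommutes with $Z_\beta$, and with $Z_\beta Z_\delta$ for any third qubit $\delta$, whereas the diagonal part commutes with them. As $H$ preserves ${\cal C}$, neither $Z_\beta$ nor $Z_\beta Z_\delta$ can be constant on ${\cal C}$.

In view of Eq.~(\ref{pair}), two Hamiltonians of this kind therefore cannot overlap in exactly one qubit. If they act on the same pair and do not commute, they generate all operators on the span of $|01\rangle$ and $|10\rangle$. Then $Z_\beta$ preserves ${\cal C}$ and is constant on it, which we have just excluded. We conclude that \emph{all code preserving Hamiltonians which act on two qubits each commute on a $2$-jump code.} Universality with two-body interactions requires several couplings to be switched on together.

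Second, divide the qubits into two groups and suppose that ${\cal C}$ contains a normalized product state $\psi=\psi^{(1)}\otimes\psi^{(2)}$. Let $H$ be of the form (\ref{HI}) and preserve ${\cal C}$. The excitation number $\hat w_1$ of the first group has a sharp value $w_1$ in $\psi$. Since $P(\hat w_1-w_1)^2P$ is a multiple of $P$, it has this value on all of ${\cal C}$. The exchange couplings between the groups change $\hat w_1$, so their sum annihilates ${\cal C}$. On ${\cal C}$ we can thus write
\begin{equation}
H=H_1+H_2+D,\qquad D=\sum_{\alpha\in1,\,\beta\in2}C'_{\alpha\beta}\,\delta Z_\alpha\,\delta Z_\beta ,
\end{equation}
where $H_1$ and $H_2$ act within the groups and $\delta Z_\alpha=Z_\alpha-\langle\psi|Z_\alpha|\psi\rangle$. Evaluating the constants in Eq.~(\ref{jump}) on $\psi$ gives $P\,\delta Z_\alpha P=0$ and $PDP=0$.

Put $\psi_j=(H_1+H_2)^j\psi$ and assume that $D\psi_i=0$ for all $i<j$. Then $\psi_0,\dots,\psi_j$ lie in ${\cal C}$, so that $\langle\psi_i|\delta Z_\alpha|\psi_{i'}\rangle=0$ for $i,i'\leq j$. A binomial expansion and induction on $i+i'$ yield
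\begin{equation}
\langle\psi^{(1)}|H_1^{i}\,\delta Z_\alpha H_1^{i'}|\psi^{(1)}\rangle=0\qquad(i,i'\leq j),
\end{equation}
and likewise for the second group. Every term in the binomial expansion of $\langle\psi_j|D|\psi_{j+1}\rangle$ contains such a factor. Consequently $0=\langle\psi_j|DH|\psi_j\rangle=\|D\psi_j\|^2$. By induction $D\psi_j=0$ for all $j$, and $e^{-iH\tau}\psi=e^{-i(H_1+H_2)\tau}\psi$. We conclude that \emph{a Heisenberg--Ising Hamiltonian which preserves a $2$-jump code never entangles a product state contained in it.} In particular, the entanglement gates between separately encoded registers of Refs.~\cite{AMD,Kern} have no analogue for $t\geq2$.

\section{Jump codes from keyed encodings}

Equation~(\ref{jump}) demands that reading $t$ qubits in the computational basis reveals nothing about the logical state. This suggests masking the state with a random key, as is done against probing attacks on classical circuits \cite{ISW}. Keys stored inside a code word have been used in approximate quantum error correction \cite{CGS}. Our keys are kept in superposition, and all our statements are exact.

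\subsection{The passive register}
\label{passive}

Let $\ell(m,t)$ be the shortest length of a binary code with $2^m$ words at mutual Hamming distance greater than $t$. A greedy choice of words succeeds whenever $2^m\sum_{j\leq t}\binom{\ell}{j}\leq2^\ell$. The sum is at most $4^t(5/4)^\ell$ and also at most $(\ell+1)^t$. Since $(8/5)^2>2$ and $(8/5)^3>4$, this gives
\begin{equation}
\ell(m,t)\leq2m+3t,\qquad \ell(m,t)=m+O(t\log(m+t)).
\label{length}
\end{equation}
For a set $\Gamma$ of at most $2^m$ keys, assign a different word $\omega(k)$ to each $k\in\Gamma$ and define the states
\begin{equation}
|\chi_k\rangle=\bigotimes_{j=1}^{\ell}\frac{|01\rangle+(-1)^{\omega_j(k)}|10\rangle}{\sqrt2}
\end{equation}
of $2\ell$ qubits. We call these qubits the \emph{passive register}, because no gate will act on them. Two different states $|\chi_k\rangle$ are orthogonal on more than $t$ pairs, and all of them have the same statistics in the computational basis. Therefore
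\begin{equation}
\langle\chi_k|\hat n_S|\chi_{k'}\rangle=\mu_S\,\delta_{kk'}\qquad(|S|\leq t).
\label{chi}
\end{equation}

Now let $V_k$, $k\in\Gamma$, be isometries from the logical space into the states of further, \emph{active} qubits, all with the same excitation number. Define
\begin{equation}
V=|\Gamma|^{-1/2}\sum_{k\in\Gamma}V_k\otimes|\chi_k\rangle .
\label{keyed}
\end{equation}
If $S$ consists of active qubits $S_1$ and passive qubits $S_2$, Eq.~(\ref{chi}) gives $V^\dagger\hat n_SV=\mu_{S_2}|\Gamma|^{-1}\sum_kV_k^\dagger\hat n_{S_1}V_k$. Hence $V$ encodes a $t$-jump code provided that
\begin{equation}
\sum_{k\in\Gamma}V_k^\dagger\,\hat n_{S_1}V_k\propto{\bf 1}\qquad(|S_1|\leq t).
\label{hide}
\end{equation}
A Hamiltonian $H$ on the active qubits preserves this code and acts as $h$ provided that
\begin{equation}
HV_k=V_kh\qquad\mbox{for all }k\in\Gamma .
\label{blind}
\end{equation}
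The task is to satisfy both conditions with Hamiltonians of the form (\ref{HI}).

\subsection{Registers with a single excitation}
\label{unary}

A \emph{$\nu$-bit register}, $\nu\geq2$, consists of $2^\nu$ physical qubits of which exactly one is excited. We label these qubits by $\nu$-bit strings and write $|\alpha\rangle$ for the state in which qubit $\alpha$ is excited. On this space $K_{\alpha\beta}$ acts as $|\alpha\rangle\langle\beta|+|\beta\rangle\langle\alpha|$ and $\hat n_\alpha$ as $|\alpha\rangle\langle\alpha|$. Because $\sum_\beta Z_\beta=2^\nu-2$ on the register, we have
\begin{equation}
Z_\alpha=\frac{1}{2^\nu-2}\Big(1+\sum_{\beta\neq\alpha}Z_\alpha Z_\beta\Big).
\end{equation}
Thus $\hat n_\alpha$, and products $\hat n_\alpha\hat n_\beta$ for two different registers, are realized by Ising couplings. It follows that Eq.~(\ref{HI}) provides \emph{every real symmetric operator on one register and every real diagonal operator on two registers.}

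The $\nu$ bits of the label can be treated as virtual qubits. We call a bit $a$ \emph{visible} if it is stored as $|a\rangle$, and \emph{hidden} if it is stored as $(|0\rangle+(-1)^a|1\rangle)/\sqrt2$. The statistics in the computational basis do not depend on hidden bits. A two-body Hamiltonian on the register can nevertheless be conditioned on them.

\subsection{A code for a chain of registers}
\label{chain}

Take a chain of $M\geq2$ twelve-bit registers and $n=2M-1$ logical qubits with basis states
\begin{equation}
|z\rangle=|x_1,y_1,x_2,\dots,y_{M-1},x_M\rangle .
\end{equation}
Link $i$ joins registers $i$ and $i+1$. The key $k$ consists of a bit $a_i$ for each register and four bits $c_i,r_i,r_i',s_i$ for each link, that is, of $5M-4$ bits. Register $i$ always \emph{owns} the qubit $x_i$. The qubit $y_i$ is owned by register $i$ if $c_i=0$ and by register $i+1$ if $c_i=1$.

Consider one link, drop its index, and write $x,y,x'$ for $x_i,y_i,x_{i+1}$. All arithmetic on bits is modulo two. The function
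\begin{equation}
g=x+xy+yx'
\end{equation}
equals $x$ if $y=0$ and $x'$ if $y=1$. Define four auxiliary bits by the table
\begin{equation}
\begin{array}{c|cc|cc}
 & u & f & u' & f'\\ \hline
c=0 & y & x+xy & x' & 0\\
c=1 & x & x+1 & y & yx'
\end{array}
\label{table}
\end{equation}
In both rows $u$ and $f$ involve only qubits owned by the left register, and $u'$ and $f'$ only qubits owned by the right one. In both rows $f+uu'+f'=g+c$. We randomize this expression by Beaver's method \cite{Beaver}, in the form of a private simultaneous message protocol \cite{FKN}:
\begin{equation}
\begin{array}{ll}
A=f+ur'+s, & B=u+r,\\
A'=f'+u'r+rr'+s,\qquad & B'=u'+r'.
\end{array}
\label{ports}
\end{equation}
Expanding $BB'$ shows that
\begin{equation}
A+A'+BB'=g+c.
\label{decode}
\end{equation}

The state $V_k|z\rangle$ is defined as the product state in which register $i$ stores
\begin{equation}
\begin{array}{ll}
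\mbox{five visible bits:} & x_i+a_i,\ \ A'_{i-1},\,B'_{i-1},\ \ A_i,\,B_i;\\[1mm]
\mbox{seven hidden bits:} & a_i,\ \ c_{i-1},\,r_{i-1},\,r'_{i-1},\ \ c_i,\,r_i,\,r'_i .
\end{array}
\label{content}
\end{equation}
At the two ends of the chain the entries of the missing links are set to zero. Let $\xi(k,z)$ be the string of the remaining $5M-4$ visible bits. It has two properties.

For fixed $k$, the string $\xi(k,z)$ determines $z$. Indeed, $x_i$ follows from $x_i+a_i$, and $y_i$ follows from $B_i$ if $c_i=0$ and from $B_i'$ if $c_i=1$. Hence $V_k$ is an isometry.

For fixed $z$, the string $\xi(k,z)$ determines $k$. Indeed, $a_i$ follows from $x_i+a_i$. On each link $c$ follows from Eq.~(\ref{decode}). This fixes $u,u',f$, and Eq.~(\ref{ports}) then yields $r,r',s$. As $k$ and $\xi$ have the same length, the map $k\mapsto\xi(k,z)$ is a bijection.

Let $F$ be any diagonal operator on the active qubits. For a visible string $\xi$, let $\bar F(\xi)$ be the mean of its diagonal entries over all values of the label bits used for hidden storage. The first property gives
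\begin{equation}
\langle z|V_k^\dagger FV_k|z'\rangle=\delta_{zz'}\,\bar F(\xi(k,z)).
\end{equation}
By the second property the sum over $k$ equals $\delta_{zz'}\sum_\xi\bar F(\xi)$. This proves Eq.~(\ref{hide}), even without a restriction on the size of $S_1$. Thus Eq.~(\ref{keyed}) defines a $t$-jump code, and $t$ enters only through the passive register. By Eq.~(\ref{length}) its length is
\begin{equation}
N=2^{12}M+2\ell(5M-4,t)\leq4116M+6t=2058(n+1)+6t .
\label{N}
\end{equation}
The number of excitations, which determines the total decay rate, is only $M+\ell\leq11M+3t$.

\section{Universal sets of quantum gates for $t$-jump codes}

\subsection{Universal one-qubit gates}
\label{local}

Let $k_i$ be the part of the key which consists of $a_i$ and all key bits of the links adjacent to register $i$. Let $z_i$ be the values of the logical qubits owned by this register. By Eqs.~(\ref{table}), (\ref{ports}) and (\ref{content}) the state of the register is a real vector $|\phi(k_i,z_i)\rangle$ which depends on nothing else.

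These vectors are orthonormal for all different pairs $(k_i,z_i)$, because the twelve stored bits determine the pair. To see this, note that the hidden bits give all of $k_i$ except $s_{i-1}$ and $s_i$. The visible bits $x_i+a_i$, $B'_{i-1}$ and $B_i$ then give $z_i$. Finally $A'_{i-1}$ and $A_i$ give $s_{i-1}$ and $s_i$.

For each $k_i$ choose a real symmetric operator $O(k_i)$ on the logical qubits owned by register $i$, and put
\begin{equation}
T=\sum_{k_i}\sum_{z_i,z_i'}\langle z_i|O(k_i)|z_i'\rangle\;|\phi(k_i,z_i)\rangle\langle\phi(k_i,z_i')| .
\label{T}
\end{equation}
This is a real symmetric operator on one register, so it is of the form (\ref{HI}). For fixed $k$ every logical qubit has exactly one owner, and $V_k$ is the tensor product of the maps $|z_i\rangle\mapsto|\phi(k_i,z_i)\rangle$. Orthonormality therefore implies
\begin{equation}
TV_k=V_k\,O(k_i)\qquad\mbox{for all }k.
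\label{TV}
\end{equation}

Choosing $O(k_i)=X_{x_i}$ or $Z_{x_i}$ for all $k_i$, we obtain Hamiltonians which satisfy Eq.~(\ref{blind}) with $h=X_{x_i}$ or $Z_{x_i}$. For the qubit $y_i$ we add two operators of the form (\ref{T}). On register $i$ we take $O=X_{y_i}$ if $c_i=0$ and $O=0$ otherwise. On register $i+1$ we take $O=X_{y_i}$ if $c_i=1$ and $O=0$ otherwise. Their sum acts as $X_{y_i}$ for every key, and $Z_{y_i}$ is obtained in the same way. By the Euler decomposition, any gate on one logical qubit takes at most three pulses, up to a global phase.

\subsection{A universal entanglement gate}

We return to one link with its logical qubits $x,y,x'$ and introduce the logical operators
\begin{equation}
G_0=|0\rangle\langle0|_y\,Z_x,\qquad G_1=|1\rangle\langle1|_y\,Z_{x'} .
\end{equation}
Their sum has the eigenvalue $(-1)^g$ on $|z\rangle$. The real diagonal operator
\begin{equation}
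D=(-1)^{A+A'+BB'}
\end{equation}
is a function of visible bits of the two registers and is realized by Ising couplings. By Eq.~(\ref{decode}),
\begin{equation}
DV_k=(-1)^c\,V_k\,(G_0+G_1).
\label{D}
\end{equation}
The sign $(-1)^c$ makes the key average vanish, in agreement with Eq.~(\ref{hide}). It also means that $D$ alone does not preserve the code.

This dependence on $c$ can be removed by terms within the registers. If $c=0$, the left register owns both qubits on which $G_0$ acts. If $c=1$, the right register owns both qubits on which $G_1$ acts. By Eq.~(\ref{TV}) there are operators $T_0$ on the left and $T_1$ on the right register with
\begin{equation}
T_0V_k=\delta_{c0}\,V_kG_0,\qquad T_1V_k=\delta_{c1}\,V_kG_1 .
\end{equation}
The Heisenberg--Ising Hamiltonian
\begin{equation}
H_{\rm ent}=D-2T_0+2T_1
\end{equation}
acts as $(G_0+G_1)-2G_0$ if $c=0$ and as $-(G_0+G_1)+2G_1$ if $c=1$. These two operators coincide. Hence Eq.~(\ref{blind}) holds with
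\begin{equation}
h=G_1-G_0=\tfrac12(Z_{x'}-Z_x)-\tfrac12Z_y(Z_x+Z_{x'}).
\end{equation}

A linear combination of $H_{\rm ent}$ and the Hamiltonians of Sec.~\ref{local} acts as $h'=Z_{x'}-Z_x-2h=Z_y(Z_x+Z_{x'})$. Two such pulses and two one-qubit gates give
\begin{equation}
X_{x'}\,e^{-i\theta h'}X_{x'}\,e^{-i\theta h'}=e^{-2i\theta Z_xZ_y}.
\end{equation}
For $\theta=\pi/8$ this is the conditional phase gate on $x$ and $y$, up to one-qubit gates. Using $X_x$ in place of $X_{x'}$ gives the same gate on $y$ and $x'$. Conditional phase gates and one-qubit gates generate every unitary transformation exactly, and a bounded number of them suffices for any two-qubit gate \cite{Barenco}.

All Hamiltonians used are of the form (\ref{HI}), preserve the code, act on at most two neighbouring registers, and do not depend on $n$ or $t$. Together with Eq.~(\ref{N}) this proves (A).

\subsection{Gates on three qubits}

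The overhead drops sharply if an exchange interaction can be controlled by a third qubit. We use an encoding in which one register records which group element has been applied to the data, as in the reference frame constructions of Ref.~\cite{Hayden}.

Let $h_1,\dots,h_R$, with $R=3n-1$, be the logical Pauli operators
\begin{equation}
X_1,\ Z_1,\ Z_1Z_2,\ X_2,\ Z_2,\ Z_2Z_3,\ \dots,\ X_n,\ Z_n
\end{equation}
in this order. As Hamiltonians they generate all one-qubit gates and all conditional phase gates between neighbours. Each $h_j$ with $j>1$ anticommutes with exactly one earlier member $h_{p(j)}$ of the list. For $\xi\in\{0,1\}^R$ put $W(\xi)=h_R^{\xi_R}\cdots h_1^{\xi_1}$. If $\xi^{(j)}$ denotes $\xi$ with bit $j$ flipped, then
\begin{equation}
W(\xi)\,h_j=(-1)^{\xi_{p(j)}}\,W(\xi^{(j)}),
\label{W}
\end{equation}
where the sign is absent for $j=1$.

Store $\xi$ in $R$ pairs of qubits $(\alpha_j,\beta_j)$, with $|01\rangle$ for $\xi_j=0$ and $|10\rangle$ for $\xi_j=1$. Let $U|z\rangle=|\chi_z\rangle$ map $n$ qubits into a passive register with $m=n$, and define
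\begin{equation}
V=2^{-R/2}\sum_\xi|\xi\rangle\otimes U\,W(\xi).
\end{equation}
The excitation number is fixed. By Eq.~(\ref{chi}) and the unitarity of $W(\xi)$,
\begin{equation}
V^\dagger(\hat n_{S_1}\otimes\hat n_{S_2})V=\mu_{S_2}\,2^{-R}\sum_\xi\langle\xi|\hat n_{S_1}|\xi\rangle\;{\bf 1}\qquad(|S_2|\leq t),
\end{equation}
so $V$ encodes a $t$-jump code. By Eq.~(\ref{W}) the Hamiltonians
\begin{equation}
H_1=K_{\alpha_1\beta_1},\qquad H_j=Z_{\alpha_{p(j)}}K_{\alpha_j\beta_j}\quad(j>1)
\end{equation}
satisfy $H_jV=Vh_j$. The length is $N=2R+2\ell(n,t)=8n+O(t\log(n+t))$. Together with the first obstruction of Sec.~\ref{obstructions} this proves (B).

\subsection{Gates for codes of rate close to one}

For a high rate the logical information has to sit in densely filled blocks, and many blocks have to share a small amount of key. A \emph{block} consists of an even number $b$ of qubits of which half are excited. Its state space ${\cal B}$ has dimension $d=\binom{b}{b/2}\geq2^b/(b+1)$.

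For every $\Delta\geq3$ there are finite $\Delta$-regular graphs of arbitrarily large girth \cite{ES}. Hence there are arbitrarily large connected $\Delta$-regular graphs without cycles of length $t$ or less. Take one, with vertex set ${\cal V}$ and arbitrarily oriented edges ${\cal E}$, so that $|{\cal V}|=2|{\cal E}|/\Delta$. The logical space has a factor ${\cal B}$ for each edge and a qubit $x_v$ for each vertex.

The key consists of a bit $a_v$ and a permutation $\sigma_v$ of $\{1,\dots,b\}$ for each vertex. Put $m_b=\lceil\log_2b!\rceil$. The isometry $V_k$ stores $x_v+a_v$ as a visible bit, and $a_v$ and $\sigma_v$ as hidden bits, in an $(m_b+2)$-bit register at $v$. It places the logical state of the edge $e=(v,v')$ in a physical block, moving its qubit $j$ to position $\sigma_v\sigma_{v'}(j)$.

To verify Eq.~(\ref{hide}), note that $\hat n_{S_1}$ is a product of diagonal operators on registers and on at most $t$ blocks. The average over $a_v$ turns the factor of register $v$ into a constant which does not depend on $\sigma_v$. The edges of the affected blocks form a forest. A leaf of this forest belongs to only one of these edges, so the permutation of that edge is uniformly distributed and independent of the others. Removing leaves one by one shows that all these permutations are independent and uniform. Permutations act transitively on the basis states of ${\cal B}$, so each block factor also averages to a constant. Thus Eq.~(\ref{keyed}) defines a $t$-jump code.

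As in Sec.~\ref{local}, there are two-body Hamiltonians $\bar X_v$ and $\bar Z_v$ on register $v$ which act as $X_{x_v}$ and $Z_{x_v}$. The two-body Hamiltonian $K=\sum_{j<l}K_{jl}$ on a block commutes with all permutations and therefore acts as the logical operator $K$. Let $Q_v(\sigma)$ be the projector onto the hidden value $\sigma_v=\sigma$, and let $Z_{e,j}$ be the Pauli operator of qubit $j$ of block $e=(v,v')$. The Hamiltonian
\begin{equation}
\sum_{\sigma,\sigma'}Q_v(\sigma)\,Q_{v'}(\sigma')\,Z_{e,\sigma\sigma'(j)}
\label{five}
\end{equation}
satisfies Eq.~(\ref{blind}) with $h=Z_{e,j}$. Replacing $Q_v(\sigma)$ by $Q_v(\sigma)\bar Z_v$ gives $h=Z_{e,j}Z_{x_v}$, and similarly for $v'$. Each register factor is real symmetric and hence two-body by Sec.~\ref{unary}. All terms therefore act on at most $2+2+1=5$ qubits.

On the space ${\cal B}\otimes\mathbb C^2$ of an edge and one of its vertices we now have
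\begin{equation}
Z_j\otimes{\bf 1},\quad K\otimes{\bf 1},\quad{\bf 1}\otimes X,\quad{\bf 1}\otimes Z,\quad Z_j\otimes Z .
\end{equation}
We show that they generate $su(2d)$. Commutators of the last three give $Z_j\otimes\Sigma$ and ${\bf 1}\otimes\Sigma$ for $\Sigma=X,Y,Z$. The identity $[F\otimes X,F'\otimes Y]=2iFF'\otimes Z$ for diagonal $F,F'$ then yields $F\otimes\Sigma$ for every real diagonal $F$. In particular we obtain $|\xi\rangle\langle\xi|\otimes\Sigma$ for each basis state $|\xi\rangle$ of ${\cal B}$. If $\xi$ and $\xi'$ differ by the move of one excitation, then
\begin{equation}
\big[\,|\xi\rangle\langle\xi|\otimes Z,\big[\,|\xi'\rangle\langle\xi'|\otimes Z,K\otimes{\bf 1}\big]\big]=-\big(|\xi\rangle\langle\xi'|+|\xi'\rangle\langle\xi|\big)\otimes{\bf 1}.
\end{equation}
Consider the real vector space of $2\times2$ matrices $\Omega$ for which $|\xi\rangle\langle\xi'|\otimes\Omega+{\rm h.c.}$ is generated. It contains ${\bf 1}$. It is closed under $\Omega\mapsto i\Sigma\Omega$, by commutation with $|\xi\rangle\langle\xi|\otimes\Sigma$. It is closed under $\Omega\mapsto i\Omega$, by commutation with $Z_j\otimes{\bf 1}$ for a position at which $\xi$ and $\xi'$ differ. So it contains all matrices. Such moves connect all basis states of ${\cal B}$, and further commutators give all of $su(2d)$.

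If a finite set generates the Lie algebra of a compact connected group, every group element is a product of a bounded number of exponentials of real multiples of its members \cite{DAlessandro}. Every gate on a block and an adjacent vertex thus takes a number of pulses bounded in terms of $b$ alone. We use a subspace of each block for $\lfloor\log_2d\rfloor$ logical qubits. Any two logical qubits can be brought together by swaps along a path of the graph, so the gate set is exactly universal. Finally, by Eq.~(\ref{length}),
\begin{equation}
\frac nN\;\geq\;\frac{b-\log_2(b+1)-1}{b+\frac2\Delta\left(2^{m_b+2}+4m_b+4\right)+6t/|{\cal E}|}.
\end{equation}
Choosing first $b$, then $\Delta$, and then $|{\cal E}|$ large enough makes this at least $1-\epsilon$. The Hamiltonians depend only on $b$. This proves (C).

\section{Summary and outlook}

We have shown that Heisenberg and Ising interactions allow universal quantum computation inside a fixed code which corrects any prescribed number of detected jumps. The overhead is linear in the number of logical qubits and in the number of jumps, and the protection can be increased without changing any gate. For $t\geq2$ the couplings have to act jointly and the registers have to be entangled by the encoding itself. Our codes achieve this by keeping the location of every second logical qubit in superposition. Three qubits is the smallest possible size of the individual gates, and five-body interactions allow rates arbitrarily close to one.

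These results hold in the idealized model of the earlier work, with equal decay rates, perfect detection, immediate interruption of a pulse and ideal recovery. We have not treated decays during the recovery or the cost of preparing code states. The constant in Eq.~(\ref{N}) has not been optimized and is far larger than that of the known one-jump schemes. It remains open how far it can be lowered, and in particular whether two-body interactions permit a rate close to one for $t\geq2$.

\end{document}
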